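\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newcommand\wt{\widetilde}
\newcommand\ol{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Tmain}{Theorem \ref{T:main}}
\newtheorem*{Tvirtual}{Theorem \ref{T:virtual}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the virtual flyping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kindred's flyping theorems for alternating links in
thickened surfaces and for alternating virtual links. The proof needs no
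primeness hypothesis, and in genus zero it gives the classical theorem of
Menasco--Thistlethwaite. An Euler characteristic count reduces the problem to
two diagrams with a common checkerboard surface. Their crossings then form two
systems of arcs on that surface, and a single innermost circle yields a flype
which brings one system closer to the other.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Tait's work on knot tables led to the conjecture that two reduced alternating
diagrams of a prime link always differ by \emph{flypes}
(Figure~\ref{Fi:flype}) \cite{tait}. Two of its consequences, that such
diagrams have equal crossing numbers and equal writhes, were established with
the link polynomials of the 1980s \cite{kauff,mur,mur2,this,this2}.
Menasco--Thistlethwaite proved the conjecture itself by combining those
polynomials with a study of checkerboard surfaces \cite{mt}. Later, Greene and
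Howie characterized alternating links by their spanning surfaces
\cite{greene,howie}, and Kindred used Greene's characterization to prove the
flyping theorem without polynomials \cite{flyping}.

For links in a thickened surface $\Sigma\times I$, the statements about
crossing number and writhe are due to Boden--Karimi and Boden--Karimi--Sikora
\cite{bk1,bks}, and the analog of Greene's characterization is due to
Boden--Karimi \cite{bk2}. Kindred proved the flyping theorem in this setting
for locally prime, cellular alternating diagrams
\cite[Theorem 3.5]{virtual}.%
\footnote{The terms \emph{cellular}, \emph{reduced}, and \emph{locally prime}
are defined in \S\ref{S:diagrams}.}
His proof, the only earlier one we know, rests on the Gordon--Litherland
pairing, on the essentiality of checkerboard surfaces, and on the hierarchy of
ten isotopy and re-plumbing moves developed in \cite{flyping}.

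This paper gives a proof that uses none of these tools and does not assume the
classical flyping theorem. It quotes only the standard facts about surfaces and
$3$-manifolds listed in Fact~\ref{F:standard}. Locally prime diagrams are
reduced, so the following statement contains Kindred's.

\begin{Tmain}
Let $\Sigma$ be a closed, connected, oriented surface. Any two reduced,
cellular alternating diagrams on $\Sigma$ of the same link in $\Sigma\times I$
are related by flypes. One may first perform flypes that preserve the white
checkerboard surface, and then flypes that preserve the black one.
\end{Tmain}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.75,thick,>=stealth]
\draw (-.6,.5)--(0,.5)--(.4,.1) (.6,-.1)--(1,-.5)--(1.4,-.5);
\draw (-.6,-.5)--(0,-.5)--(1,.5)--(1.4,.5);
\draw (1.4,-.8) rectangle (2.8,.8);
\node at (2.1,0) {$T$};
\draw (2.8,.5)--(4.6,.5) (2.8,-.5)--(4.6,-.5);
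\draw[thin,dashed,rounded corners=8pt] (.5,-1.2) rectangle (3.7,1.2);
\node at (-.05,0) {$a$};
\node at (3.95,0) {$c$};
\draw[->] (5.3,0)--(6.3,0);
\begin{scope}[xshift=7.6cm]
\draw (-.6,.5)--(1.2,.5) (-.6,-.5)--(1.2,-.5);
\draw (1.2,-.8) rectangle (2.6,.8);
\node[yscale=-1] at (1.9,0) {$T$};
\draw (2.6,.5)--(3,.5)--(3.4,.1) (3.6,-.1)--(4,-.5)--(4.6,-.5);
\draw (2.6,-.5)--(3,-.5)--(4,.5)--(4.6,.5);
\end{scope}
\end{tikzpicture}
\caption{A flype along the dashed circle turns over the tangle $T$ and moves a
crossing from $a$ to $c$.}
\label{Fi:flype}
\end{center}
\end{figure}

The proof has two steps. Let $D$ and $D'$ have checkerboard surfaces $B,W$ and
$B',W'$. First we exchange partners. Each of the pairs $B',W$ and $B,W'$
assembles into a closed surface of Euler characteristic at most $\chi(\Sigma)$,
and the two Euler characteristics add up to $2\chi(\Sigma)$. It follows that
both pairs come from alternating diagrams on $\Sigma$
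(Proposition~\ref{P:exchange}), so it is enough to treat the case $W=W'$. In
that case the crossings of $D$ and $D'$ are two systems of arcs on $W$. A flype
that preserves $W$ replaces one arc by another, and we find a flype that lowers
a simple count of the intersections between the systems
(Lemma~\ref{L:descent}).

Several ingredients come from earlier work. Assembling a diagram from two
spanning surfaces is the idea of Greene and Howie. We follow Howie's version,
which uses Euler characteristic \cite{howie}; Greene already combined surfaces
from two different diagrams \cite{greene}. Kindred observed that a flype
preserves one checkerboard surface, and the plan of flyping from $D$ to $D'$
through the diagram of $B',W$ is his \cite{flyping,virtual}. Innermost circles
on a surface lying just above a diagram go back to Menasco \cite{men} and are
central in \cite{mt,flyping}, and our shared arcs correspond to the crossing
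bands of \cite{flyping}. What we add is the symmetric count, which replaces the
signature arguments, and Lemma~\ref{L:descent}, which replaces the hierarchy of
moves.

As in \cite[\S4]{virtual}, Kuperberg's theorem carries the result over to
virtual links:

\begin{Tvirtual}
Any two reduced alternating diagrams of a virtual link are related by
non-classical Reidemeister moves and classical flypes.
\end{Tvirtual}

Section~\ref{S:back} sets up checkerboard surfaces and carries out the first
step. Section~\ref{S:main} contains the second step, and \S\ref{S:virtual}
treats virtual links.

\section{Diagrams and checkerboard surfaces}\label{S:back}

\begin{convention}
In \S\S\ref{S:back}--\ref{S:main}, $\Sigma$ is a closed, connected, oriented
surface of genus $g\geq0$, identified with $\Sigma\times\{0\}$ in
$\Sigma\times I$, where $I=[-1,1]$. If $g>0$, put $M=\Sigma\times I$. If $g=0$,
cap off $\Sigma\times I$ with balls to get $M=S^3$. Links are taken up to
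isotopy in $M$, and diagrams up to isotopy in $\Sigma$. Circles and arcs are
embedded, and $n(D)$ is the number of crossings of $D$.
\end{convention}

\begin{fact}\label{F:standard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every smooth sphere in $S^3$ is isotopic to the standard one. If $g>0$,
then $\Sigma\times I$ is irreducible \cite[\S1.1]{hatcher}.
\item Every surjection $\pi_1\Sigma\to\pi_1\Sigma$ is an isomorphism, this group
being finitely generated and residually finite \cite{hempel}.
\item If $g>0$, then every closed, connected, orientable, $\pi_1$-injective
surface of positive genus embedded in the interior of $\Sigma\times I$ is
isotopic to $\Sigma$ \cite[Corollary 3.2]{wald}.
\item A nullhomotopic circle in $\Sigma$ bounds a disk, and a homeomorphism of
$\Sigma$ that is homotopic to the identity is isotopic to it \cite{epstein}.
\end{enumerate}
\end{fact}

Call a connected subcomplex of $M$ {\bf full} if its fundamental group maps
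onto $\pi_1M$. Fact~\ref{F:standard}(a) gives:

\begin{obs}\label{O:ball}
A sphere in $M$ that misses a full subcomplex bounds a ball that misses it.
\end{obs}

\subsection{Alternating diagrams and flypes}\label{S:diagrams}

A diagram $D\subset\Sigma$ is {\bf cellular} if all its regions are open disks.
Suppose that $D$ is also alternating, and travel clockwise around a region.
Either every edge leads from an overcrossing to an undercrossing, or every edge
does the opposite. Color the region {\bf white} in the first case and
{\bf black} in the second.%
\footnote{The two regions of a crossingless circle in $S^2$ may be given
opposite colors in either way.}
This is a checkerboard coloring, and the colored graph determines the crossing
information.

A crossing is {\bf removably nugatory} if the boundary of some disk in $\Sigma$
meets $D$ only at that crossing, passing through two opposite corners. Turning
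over the contents of the disk removes the crossing; we call this move
{\bf untwisting}. The diagram is {\bf reduced} if it has no such crossing. For
$g>0$, it is {\bf locally prime} if no disk whose boundary crosses $D$ in just
two non-crossing points contains a crossing. A locally prime diagram is
reduced, since a slight enlargement of the disk at a removably nugatory
crossing would violate this condition.%
\footnote{Similarly, a prime diagram on $S^2$ with more than one crossing is
reduced.}

\begin{definition}
A {\bf flyping circle} is the boundary of a disk in $\Sigma$ which passes
through opposite corners at one crossing of $D$ and otherwise crosses $D$ in
exactly two non-crossing points. The {\bf flype} along it is the move in
Figure~\ref{Fi:flype}.
\end{definition}

Flypes preserve crossing number and writhe. Both flypes and untwisting take
cellular alternating diagrams to cellular alternating diagrams.%
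\footnote{A graph is cellular exactly when it is connected and carries
$\pi_1\Sigma$. Each move takes place in a disk, and it does not change which
ends of the graph are joined within that disk.}
When $g=0$, the tangle $T$ may contain all crossings but one, with the outside
of the circle just a corner of one region. The flype then turns over the whole
diagram; following \cite{flyping}, we call it \emph{entire}.

From here to the end of \S\ref{S:main}, \emph{all diagrams are cellular and
alternating}.

\subsection{Checkerboard pairs}

Let $L\subset M$ be a link, let $\nu L$ be a tubular neighborhood fibered by
meridian disks, and let $X=M\setminus\operatorname{int}\nu L$. A {\bf spanning
surface} is a compact surface $F$, properly embedded in $X$ and disjoint from
$\partial M$, whose boundary crosses each meridian circle once, transversally.
It extends radially across $\nu L$ to a surface $\ol F$ with boundary $L$.
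Given transverse spanning surfaces $F$ and $G$, call a point of
$\partial F\cap\partial G$ {\bf positive} if $\partial F$ passes $\partial G$
there in the right-handed sense about $L$.

A diagram $D$ has checkerboard surfaces $\ol B$ and $\ol W$, which lie over its
black and white regions. We use the following model near each crossing
(Figure~\ref{Fi:model}). The overstrand is the line $y=0$, $z=1$, and the
understrand is the line $x=0$, $z=-1$. In cylindrical coordinates,
$\ol B\cup\ol W$ is the closure of the graph of
\[z=\cos2\theta.\]
The sheets $Q_1,Q_3$ over the first and third quadrants are black, and the
sheets $Q_2,Q_4$ are white. The rotation $(x,y,z)\mapsto(-y,-x,-z)$ preserves
the model and its colors, so the model looks the same from above and from below.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.9,>=stealth]
\fill[gray!35] (0,0) rectangle (1.6,1.6);
\fill[gray!35] (0,0) rectangle (-1.6,-1.6);
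\draw[very thick] (-1.6,0)--(1.6,0) (0,.15)--(0,1.6) (0,-.15)--(0,-1.6);
\draw[->,rounded corners] (-.3,1.4)--(-.3,.3)--(-1.4,.3);
\draw[->,rounded corners] (.3,-1.4)--(.3,-.3)--(1.4,-.3);
\node at (.9,.9) {$Q_1$};
\node at (-1,1) {$Q_2$};
\node at (-.9,-.9) {$Q_3$};
\node at (1,-1) {$Q_4$};
\begin{scope}[xshift=5.5cm]
\draw[line width=2pt] (-1.2,-1.2)--(1.2,1.2);
\draw (-1.2,1.2)--(1.2,-1.2);
\node at (1.5,1.4) {$Q_1$};
\node at (-1.5,1.4) {$Q_2$};
\node at (-1.5,-1.4) {$Q_3$};
\node at (1.5,-1.4) {$Q_4$};
\node at (0,1.05) {\small above};
\node at (0,-1.05) {\small above};
\node at (1.15,0) {\small below};
\node at (-1.15,0) {\small below};
\end{scope}
\end{tikzpicture}
\caption{Left: the model crossing from above. Right: its slice $z=0$, showing
which sectors lie above and below $B\cup W$.}
\label{Fi:model}
\end{center}
\end{figure}

The spanning surfaces $B=\ol B\cap X$ and $W=\ol W\cap X$ form the
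{\bf standard pair} of $D$. They meet transversally in one vertical
{\bf crossing arc} at each crossing. Both are full, because $D$ is cellular.
The projection $\ol B\cup\ol W\to\Sigma$ just collapses the extended crossing
arcs to points, so it is a homotopy equivalence.

\begin{definition}
A {\bf checkerboard pair} of $D$ is a pair $(B,W)$ that is isotopic to the
standard pair through transverse pairs of spanning surfaces, where $L$ and
$\nu L$ may move as well. We write $A=B\cap W$, and we also regard $A$ as the
set of crossing arcs. Cutting $B$ and $W$ along $A$ gives polygons, still
called the black and white {\bf regions}, whose boundaries alternate between
crossing arcs and {\bf edges}. The meridians through an edge of a white region
all meet one black region, which lies {\bf across} that edge.
\end{definition}

\begin{obs}\label{O:model}
Let $(B,W)$ be a checkerboard pair.
\begin{enumerate}[label=(\Alph*)]
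\item Every point of $\partial B\cap\partial W$ is positive.
\item Choose a normal direction on a white region $w$, and orient $\partial w$
clockwise as seen from that direction. Of the two sheets of $B$ along a
crossing arc $a\subset\partial w$, the one that leaves $W$ in the chosen
direction belongs to the region across the edge before $a$. The other belongs
to the region across the edge after $a$.
\item In the standard pair, choose the upward normal on every white region.
Then the two white corners at a crossing both orient its crossing arc upward,
and they give opposite normals to $W$ along it. The meridian through the top
endpoint of the arc runs above $B\cup W$ from one white corner to the other.
\end{enumerate}
\end{obs}

\begin{proof}
Statements (A) and (B) are invariant under isotopy, so everything can be read
from the model. Along each strand, $\partial B$ makes a right-handed half turn
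and $\partial W$ makes a left-handed one. This gives (A). By the symmetry of
the model, it suffices to check (B) for the upward normal on $Q_2$. The
boundary of $Q_2$ comes in along the positive $y$-axis, next to $Q_1$, climbs
the crossing arc, and leaves along the negative $x$-axis, next to $Q_3$. The
upward normal on $Q_2$ points toward $Q_1$, which gives (B). The upward normal
on $Q_4$ points toward $Q_3$. Finally, the meridian in (C) lies in the plane
$x=0$ and joins the two sectors marked ``above'' in Figure~\ref{Fi:model}.
\end{proof}

\begin{lemma}\label{L:same}
Let $(B,W)$ and $(B',W)$ be checkerboard pairs of $D$ and $D'$, with crossing
arcs $A$ and $A'$.
\begin{enumerate}[label=(\Alph*)]
\item Keeping $B\cap W$ fixed, one can isotope $B$ to agree with $B'$ near
every arc that belongs to both $A$ and $A'$.
\item If $A=A'$, then $D$ and $D'$ are isotopic, possibly after an entire flype
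when $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a common arc, both $B$ and $B'$ are transverse to $W$, so $B$ can be
tilted onto $B'$ while staying transverse to $W$. At the endpoints,
$\partial B$ and $\partial B'$ cross $\partial W$ with the same sign, so
$\partial B$ can also stay transverse to the meridians. This proves (A).

If $A=A'$, apply (A), and then slide $\partial B$ along meridians, without
crossing $\partial W$, until it equals $\partial B'$. The black regions of $B$
and $B'$ are now two systems of disjoint disks with the same boundary in $X$
cut along $W$. That manifold is irreducible by Observation~\ref{O:ball}, so the
usual removal of innermost circles makes the systems isotopic rel boundary.
Hence the standard pairs of $D$ and $D'$ are isotopic.

Let $Y$ and $Y'$ be the unions of the extended surfaces in these standard
pairs. The isotopy gives a homeomorphism $Y\to Y'$ that preserves colors and
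crossing arcs and is homotopic in $M$ to the inclusion. Collapsing the crossing
arcs gives a homeomorphism $f$ of $\Sigma$ that carries the colored graph of
$D$ to that of $D'$. If $g>0$, then $f$ is homotopic to the identity, and hence
isotopic to it. If $g=0$, then $f$ is isotopic to the identity or to a
reflection, and an entire flype reflects the colored graph.
\end{proof}

\subsection{Flypes as moves on arcs}

Fix a checkerboard pair $(B,W)$ of $D$. Tildes denote full preimages in the
universal cover of $M$. Thus $\wt\Sigma$ is a plane or a sphere, $\wt W$ is
connected, and regions lift to regions.

\begin{definition}
The {\bf label} of a point on an edge of $\wt W$ is the black region of $\wt B$
across that edge. A {\bf chord} is a properly embedded arc in $\wt W$ that
misses $\wt A$. We call $D$ {\bf $W$-reduced} if no arc of $\wt A$ separates
$\wt W$.
\end{definition}

A chord lies in one white region, so it projects to an embedded arc in $W$. We
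use the same letter for an arc in $\wt W$ and for its projection.

\begin{lemma}\label{L:separate}
A chord separates $\wt W$ if and only if its endpoints have the same label. An
arc $a$ of $\wt A$ separates $\wt W$ if and only if the two black regions along
$a$ coincide. In that case its crossing is removably nugatory, by a circle
through the black corners. In particular, reduced diagrams are $W$-reduced.
\end{lemma}

\begin{proof}
If both endpoints of a chord $c$ have label $R$, close up the image of $c$ in
$\wt\Sigma$ by an arc in $R$. The resulting circle separates $\wt\Sigma$, and
the part of $\wt W$ over it is $c$, so $c$ separates $\wt W$. If only one
endpoint has label $R$, then the edges and crossing arcs around $R$ give a loop
in $\wt W$ that crosses $c$ once, so $c$ does not separate.

Apply this to a parallel copy of $a$ to get the second statement. If the two
regions along $a$ coincide, an arc in that region between the two corners
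closes up to a circle in $\wt\Sigma$. Its projection is a nullhomotopic circle
in $\Sigma$, which bounds a disk.
\end{proof}

\begin{lemma}\label{L:flype}
Let $a$ be an arc of $\wt A$, and let $R_0,R_1$ be the black regions along it.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $R_0\neq R_1$ and that $c$ is a chord whose endpoints have
labels $R_0$ and $R_1$. Then some flype takes $D$ to a diagram having a
checkerboard pair $(B^*,W)$ with crossing arcs $(A\setminus\{a\})\cup\{c\}$.
\item If $R_0=R_1$, then untwisting at $a$ gives a diagram having a
checkerboard pair $(B^*,W)$.
\end{enumerate}
\end{lemma}

We say that the flype in (A) {\bf preserves} $W$.

\begin{proof}
We may assume that the pair is standard. For (A), join the ends of $c$ to the
crossing at $a$ by arcs in $R_0$ and $R_1$, forming a circle
$C\subset\wt\Sigma$. If these two arcs project into the same region of $D$,
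choose them so that their projections cross at most once. We claim that they do
not cross. Otherwise, exactly one pair of points of $C$ is related by a
nontrivial deck transformation $h$. Since $h^2\neq1$, the circles $C$ and $hC$
then cross exactly once, which is impossible in the plane. So $C$ projects to a
nullhomotopic circle in $\Sigma$, and this is a flyping circle.

Enclose the tangle $T$ of Figure~\ref{Fi:flype} in a ball, and surround the
ball by a spherical shell containing the flyping circle. The surface $\ol W$
meets the shell in two bands along the horizontal axis: a half-twisted band
with cocore $a$, and a flat band with cocore $c$. Realize the flype by rotating
the ball through $\pi$ about this axis, letting the angle decrease to zero
across the shell. This flattens the first band and puts a half twist in the
second. Inside the ball, it carries the white surface and crossing arcs of $T$
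to those of the overturned tangle. So the isotopy carries $W$ to the white
surface of the new diagram, and $(A\setminus\{a\})\cup\{c\}$ to its crossing
arcs. Pull back the new black surface to get $B^*$.

For (B), use the circle from Lemma~\ref{L:separate} in the same way. This time
only the first band is present.
\end{proof}

\subsection{Exchanging checkerboard surfaces}

The next result is a form of the constructions in \cite{greene,howie,bk2}.
Treating the two mixed pairs together lets us prove it directly.

\begin{prop}\label{P:exchange}
Let $(B,W)$ and $(B',W')$ be checkerboard pairs of $D$ and $D'$ that span the
same link $L$. After the surfaces are isotoped separately, $(B',W)$ and
$(B,W')$ are checkerboard pairs of diagrams $D_1,D_2\subset\Sigma$ with
\[n(D_1)+n(D_2)=n(D)+n(D').\]
\end{prop}

\begin{proof}
For a spanning surface $F$ and a component $K$ of $L$, let $s_K(F)$ be half the
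signed number of crossings between $K$ and $F\cap\partial\nu K$, oriented in
parallel, in a projection to $\Sigma$. This is an isotopy invariant, and
$s_K(F)-s_K(G)$ counts the points of $\partial F\cap\partial G$ on
$\partial\nu K$ with sign. Suppose that $K$ passes through crossings of $D$ a
total of $k$ times, and that the signs of its self-crossings add up to
$\omega$. Then $|\omega|\leq k/2$, and counting the half turns in the model
gives
\[s_K(B)=\omega+\tfrac k2\ \geq\ 0\ \geq\ \omega-\tfrac k2=s_K(W).\]
In the same way, $s_K(B')\geq0\geq s_K(W')$.

Write $(F_1,G_1)=(B',W)$ and $(F_2,G_2)=(B,W')$. By these inequalities, we can
isotope $F_i$ to be transverse to $G_i$ with every point of
$\partial F_i\cap\partial G_i$ positive. Then $F_i\cap G_i$ consists of some
circles and
\[n_i=\tfrac12\sum_K\bigl(s_K(F_i)-s_K(G_i)\bigr)\]
arcs. The same formula computes $n(D)$ from $(B,W)$ and $n(D')$ from $(B',W')$.
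Therefore $n_1+n_2=n(D)+n(D')$.

The two surfaces divide a neighborhood of an arc of intersection into four
quadrants, and the sign at each end tells which two quadrants contain the
meridian. The signs thus determine the local picture, so every arc of
$F_i\cap G_i$ looks like the model crossing (cf.\ \cite[\S2]{howie}). Glue
abstract copies of $\ol F_i$ and $\ol G_i$ along $L$ and the extended arcs, but
not along the circles, and collapse each arc to a point. The result is a
closed, connected surface $Z_i$ with
\[\chi(Z_i)=\chi(F_i)+\chi(G_i)+n_i.\]
The same formula computes $\chi(\Sigma)$ from either original pair, so
\begin{equation}\label{E:sum}
\chi(Z_1)+\chi(Z_2)=2\chi(\Sigma).
\end{equation}

The collapse is a homotopy equivalence, so there is a natural map
$\pi_1Z_i\to\pi_1M$. It is onto, because $G_i$ is full. Hence
$b_1(Z_i)\geq2g$, and so $\chi(Z_i)\leq2-2g$, with equality only if $Z_i$ is
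orientable of genus $g$. By \eqref{E:sum}, equality holds for both $i$. By
Fact~\ref{F:standard}(b), both maps $\pi_1Z_i\to\pi_1M$ are isomorphisms.

We now drop the subscript. The image of $L$ cuts $Z$ into faces. A circle in a
face of $G$ misses the image of $\ol F$, which is connected and carries
$\pi_1Z$. The circle therefore bounds a disk that misses this image, and the
disk lies in the face. The same holds with $F$ and $G$ exchanged, so all faces
are open disks.

In particular, each circle of $F\cap G$ bounds a disk in each surface, and
these disks miss the arcs. Let $E\subset G$ be an innermost such disk, and let
$E'\subset F$ be the disk with the same boundary. The sphere $E\cup E'$ misses
$\ol F\setminus E'$, which is connected and carries $\pi_1M$, so by
Observation~\ref{O:ball} it bounds a ball that misses $\ol F\setminus E'$. Push
$E'$ across the ball and just past $E$. Repeating this removes all circles and
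leaves the arcs unchanged.

Now embed $Z$ in $M$ by replacing $\ol F\cup\ol G$ with a disk inside a small
ball about each extended arc. By Fact~\ref{F:standard}(a) or (c), an ambient
isotopy takes $Z$ to $\Sigma$. Then $F$ and $G$ become the checkerboard
surfaces of a cellular diagram on $\Sigma$, with one crossing for each arc. The
model looks the same from both sides, so every crossing is the model crossing
with $F$ black and $G$ white. Hence the diagram alternates and has $(F,G)$ as
a checkerboard pair.
\end{proof}

\section{Flyping in thickened surfaces}\label{S:main}

Let $(B,W)$ and $(B',W)$ be checkerboard pairs of $D$ and $D'$, with crossing
arcs $A$ and $A'$. Call an arc {\bf shared} if it belongs to both $A$ and $A'$.
Say that the pairs are in {\bf general position} if every unshared arc of $A$
is transverse to $A'$ and has no endpoint on $A'$. Their {\bf complexity} is
then
\[\kappa(A,A')=\sum_{\text{unshared }a\in A}\bigl(1+|a\cap A'|\bigr).\]

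\begin{lemma}\label{L:descent}
Suppose that the pairs are in general position, that $D$ and $D'$ are
$W$-reduced, and that $A\neq A'$. Then there is a flype of $D$, preserving $W$,
after which $D$ is still $W$-reduced, the pairs are still in general position,
and the complexity is smaller.
\end{lemma}

\begin{proof}
Assume that $(B',W)$ is the standard pair of $D'$; the words ``above'' and
``upward'' will refer to this pair. By Lemma~\ref{L:same}(A), assume also that
$B=B'$ near the shared arcs. Labels will always be black regions of $\wt B$,
never of $\wt B'$.

\smallskip\noindent
\emph{Step 1: Pieces and their sides.}
The arcs of $\wt A\cup\wt A'$ cut $\wt W$ into polygons, which we call
\emph{pieces}. Each piece lies in a white region of $D'$. Give it the upward
normal, and orient its boundary clockwise as seen from above. Its \emph{sides}
are of four types: \emph{boundary sides}, which lie in $\partial\wt W$;
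\emph{shared sides}, which are whole shared arcs; and \emph{$A$-sides} and
\emph{$A'$-sides}, which are segments of unshared arcs. We call the last two
types \emph{unshared}. Each segment of an arc gives two sides, one for each of
the pieces that meet along it.

Boundary sides already have labels. Label an $A$-side or a shared side by the
black region that leaves $\wt W$ along it in the normal direction of its piece.
The $A'$-sides get no label.

The \emph{successor} of a side is the next side of the same piece, with one
exception. By Observation~\ref{O:model}(C), the two sides given by a shared arc
both end at its top endpoint, in opposite white corners. We define the
successor of each to be the boundary side that follows the \emph{other} one.
Taking successors permutes the sides, and:
\begin{enumerate}[label=(\roman*)]
\item\label{I:label} \emph{A boundary side or shared side has the same label as
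its successor, unless the successor is an $A'$-side.}
\end{enumerate}
For a boundary side, this is Observation~\ref{O:model}(B) for the pair $(B,W)$.
For a shared side, consider the black sheet that labels it. The opposite corner
has the opposite normal, so from there this sheet is the one that does not
leave in the chosen direction. By Observation~\ref{O:model}(B), it lies across
the following edge, as claimed.

\smallskip\noindent
\emph{Step 2: An innermost circle.}
Cut $X$ along $B'\cup W$, and let $P$ be the upper component. The lower
boundary of $P$ is a closed surface made of the regions of $D'$ and parts of
$\partial\nu L$. It contains the meridians through the top endpoints of the
arcs of $A'$. Each of these has been cut open to an arc joining two white
corners, and we call it a \emph{bridge}. Let $\Gamma$ be the union of the
bridges and the white regions of $D'$. Push the lower boundary, together with
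$\Gamma$, slightly into $P$. This gives a surface $\Pi\supset\Gamma$ that is
isotopic to $\Sigma$ in $M$ and misses $B'\cup W\cup\nu L$. We identify each
piece with its copy in $\wt\Gamma$.

The surface $B$ is transverse to $W$, meets each meridian once, and agrees with
$B'$ near the shared arcs. So, if the push is small enough,
$\wt B\cap\wt\Gamma$ consists exactly of the $A$-sides and one interior point
on each bridge at an unshared arc of $\wt A'$. Each $A$-side lies in the black
region that labels it. The point on a bridge lies in the black region that
labels the top endpoint of the corresponding arc.

Perturb $\Pi$ away from $\Gamma$ to be transverse to $B$. Since $\Pi$ misses
$W$, each component of $\wt B\cap\wt\Pi$ lies in a single black region, and so
it is a circle. Some of these circles meet $\wt\Gamma$, because $A\neq A'$. They
form a locally finite family in the plane or sphere $\wt\Pi$. Hence one of
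them, $\gamma$, bounds a disk $\Delta\subset\wt\Pi$ that contains no other
circle meeting $\wt\Gamma$. If $R_0$ is the black region containing $\gamma$,
then
\begin{equation}\label{E:inner}
\wt B\cap\wt\Gamma\cap\Delta\ \subset\ \gamma\ \subset\ R_0.
\end{equation}

Call a piece and its sides \emph{inner} if the piece lies in $\Delta$. There
are finitely many inner sides, and at least one of them is unshared. Indeed,
either $\gamma$ contains a segment of $\wt A$, and then a piece along that
segment is inner, or $\gamma$ crosses a bridge, and then the piece at one end
of the bridge is inner. Moreover:
\begin{enumerate}[label=(\roman*),start=2]
\item\label{I:closed} \emph{The successor of an inner side is inner.}
\item\label{I:R0} \emph{Every inner $A$-side has label $R_0$, and so does the
successor of every inner $A'$-side.}
\end{enumerate}
Statement \ref{I:closed} holds because the bridge at a shared arc misses
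$\wt B$. The first part of \ref{I:R0} follows from \eqref{E:inner}. For the
second part, the successor is either an inner $A$-side or a boundary side that
starts at the top endpoint of an unshared arc of $\wt A'$. In the latter case,
follow the bridge from that corner. It stays in $\Delta$ until it meets
$\wt B$, so by \eqref{E:inner} it meets $R_0$.

By \ref{I:closed}, taking successors permutes the finite set of inner sides.
Starting from an unshared inner side and taking successors, we therefore reach
an unshared inner side again. Call the first one reached the \emph{next}
unshared side.

\smallskip\noindent
\emph{Step 3: There is an inner $A$-side.}
Suppose not. Take an inner $A'$-side, and let $s$ be the next unshared side,
which is again an $A'$-side. By \ref{I:R0} and \ref{I:label}, the side $s$ is
preceded by a boundary side with label $R_0$. By \ref{I:R0}, it is also
followed by one. So $s$ is a whole arc of $\wt A'$, and it is a chord for
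$(B,W)$ with equal labels at its ends. By Lemma~\ref{L:separate} it separates
$\wt W$, although $D'$ is $W$-reduced.

\smallskip\noindent
\emph{Step 4: The flype.}
Given an inner $A$-side $t$, orient the arc of $\wt A$ that contains it in the
direction of $t$. Let $m(t)$ be the number of points of $\wt A'$ on this arc at
or before the initial point of $t$. Choose $t$ so that $m=m(t)$ is as large as
possible. Let $a$ be the arc containing $t$, and put $k=|a\cap\wt A'|$. One
black region along $a$ is $R_0$; call the other $R_1$. Then $R_1\neq R_0$,
since $D$ is $W$-reduced.

Let $s$ be the next unshared side after $t$. Let $w$ be the white region of $D$
that contains the piece of $s$, with the normal direction of that piece. We
show that $s$ is an $A'$-side, and we slide its endpoints along $\partial w$ to
points labeled $R_1$ and $R_0$. See Figure~\ref{Fi:slide}.

\begin{figure}[ht]
\begin{center}
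\begin{tikzpicture}[scale=.85,>=stealth]
\fill[gray!20] (0,.3) rectangle (5,1.3);
\draw[line width=1.8pt] (0,0)--(0,3) (5,0)--(5,3);
\draw[thick] (0,3)--(1.3,3.8) (5,3)--(3.7,3.8);
\draw[dotted] (1.3,3.8)--(3.7,3.8);
\draw[->] (0,1.3)--(2.6,1.3);
\draw (2.5,1.3)--(5,1.3);
\draw (0,.3)--(1,.3) (4,.3)--(5,.3);
\draw (0,2.1)--(1,2.1) (0,2.6)--(1,2.6) (4,2.3)--(5,2.3);
\draw[dashed,thick,rounded corners] (.4,3.25)--(.4,1.65)--(4.6,1.65)--(4.6,3.25);
\draw[->] (-.25,.4)--(-.25,1.2);
\draw[->] (5.25,1.2)--(5.25,.4);
\node at (-.55,.8) {$t$};
\node at (5.55,.8) {$u$};
\node at (2.5,1) {$s$};
\node at (2.5,1.95) {$c$};
\node at (-.35,2.3) {$a$};
\node at (.3,3.75) {$R_1$};
\node at (4.7,3.75) {$R_0$};
\node at (2.5,3.1) {$w$};
\end{tikzpicture}
\caption{The chord $c$ in the case that both endpoints of $s$ must slide. Heavy
lines lie in $\wt A$, thin solid lines in $w$ lie in $\wt A'$, and the inner
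piece is shaded.}
\label{Fi:slide}
\end{center}
\end{figure}

There are two cases for the initial point of $s$.
\begin{itemize}
\item Suppose that $t$ ends on $\partial\wt W$, so that $k=m$. The successor of
$t$ has label $R_1$ by Observation~\ref{O:model}(B), and by \ref{I:label} this
label persists until we reach $s$. If $s$ were an $A$-side, it too would have
label $R_1$, contrary to \ref{I:R0}. So $s$ is an $A'$-side, and it starts at a
point of $\partial\wt W$ with label $R_1$. No slide is needed.
\item Suppose that $t$ ends on $\wt A'$. Then $s$ is the successor of $t$ and
is an $A'$-side. Slide its initial point forward along $a$ and just onto the
following edge of $w$. This edge has label $R_1$ by
Observation~\ref{O:model}(B). The slide passes $k-m-1$ points of $\wt A'$.
\end{itemize}
For the terminal point, let $u$ be the successor of $s$. It has label $R_0$ by
\ref{I:R0}.
\begin{itemize}
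\item If $u$ is a boundary side, no slide is needed.
\item If $u$ is an $A$-side, slide the terminal point of $s$ backward along the
arc containing $u$ and just onto the preceding edge of $w$. This edge has label
$R_0$ by Observation~\ref{O:model}(B). The slide passes $m(u)-1\leq m-1$ points
of $\wt A'$.
\end{itemize}
The sliding endpoints do not collide: if $t$ and $u$ lie on the same arc of
$\partial w$, then $u$ does not come after $t$, by the choice of $t$. We obtain
a chord $c$ whose endpoints have labels $R_1$ and $R_0$.

If neither endpoint moved, then $c=s$ is an arc of $\wt A'$. Otherwise, note
that each slide sets off from $s$ in the direction away from its piece, and
push the rest of $s$ slightly in that direction too. Then $c$ is transverse to
$\wt A'$ and meets it once for each point passed. According as only the initial
point, only the terminal point, or both have moved, $|c\cap\wt A'|$ is at most
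\[k-m-1,\qquad m-1=k-1,\qquad\text{or}\qquad (k-m-1)+(m-1).\]
Each of these numbers is less than $k$.

Use Lemma~\ref{L:flype}(A) to replace $a$ by $c$. Intersection numbers with
$\wt A'$ equal those of the projected arcs with $A'$. So the term $1+k$ of the
complexity either disappears, because $c$ is shared, or is replaced by a
smaller term. The other terms are unchanged. The new diagram is $W$-reduced,
since $c$ does not separate $\wt W$ by Lemma~\ref{L:separate}.
\end{proof}

\begin{prop}\label{P:common}
Suppose that $D$ is reduced and that $D$ and $D'$ have isotopic white surfaces.
Then $n(D)\leq n(D')$. If equality holds, then $D$ and $D'$ are related by
flypes that preserve the white surface. The same is true with black in place of
white.
\end{prop}

\begin{proof}
Choose checkerboard pairs with the same white surface $W$. By
Lemmas~\ref{L:separate} and~\ref{L:flype}(B), repeated untwisting turns $D'$
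into a $W$-reduced diagram $D^*$ that still has white surface $W$. Put the
pairs of $D$ and $D^*$ in general position, and apply Lemma~\ref{L:descent} as
long as their crossing arcs differ. The complexity is a nonnegative integer, so
the process stops. By Lemma~\ref{L:same}(B), the diagrams $D$ and $D^*$ are
then related by flypes that preserve $W$.%
\footnote{An entire flype is a rotation of $S^3$, so it preserves both
surfaces.}
Thus $n(D)=n(D^*)\leq n(D')$, and equality forces $D^*=D'$.

Reflecting $M$ across $\Sigma$ exchanges the colors and takes flypes to flypes.
This gives the last statement.
\end{proof}

\begin{theorem}\label{T:main}
Let $\Sigma$ be a closed, connected, oriented surface. Any two reduced,
cellular alternating diagrams on $\Sigma$ of the same link in $\Sigma\times I$
are related by flypes. One may first perform flypes that preserve the white
checkerboard surface, and then flypes that preserve the black one.
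\end{theorem}

\begin{proof}
Call the diagrams $D$ and $D'$, and take $D_1,D_2$ from
Proposition~\ref{P:exchange}. Up to isotopy, each $D_i$ has one checkerboard
surface in common with $D$ and the other in common with $D'$. By
Proposition~\ref{P:common}, each $n(D_i)$ is at least as large as both $n(D)$
and $n(D')$. Since $n(D_1)+n(D_2)=n(D)+n(D')$, all four numbers are equal.
Proposition~\ref{P:common} now gives flypes from $D$ to $D_1$ that preserve the
white surface of $D$, and flypes from $D_1$ to $D'$ that preserve the black
surface of $D'$.
\end{proof}

In particular, we recover:

\begin{cor}[cf.\ \cite{bk1,bks,virtual}]
Any two reduced, cellular alternating diagrams of a link in $\Sigma\times I$
have equal crossing numbers and, once the link is oriented, equal writhes.
\end{cor}

\section{Virtual link diagrams}\label{S:virtual}

A virtual link diagram $V\subset S^2$ has both classical and virtual crossings,
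and a virtual link is a class of such diagrams under the classical and
non-classical Reidemeister moves \cite{kauffv}. Thicken $V$ to a surface with a
disk at each classical crossing and a band along each connecting strand,
keeping the bands disjoint at the virtual crossings. Capping off the boundary
gives a closed oriented surface $\Sigma_V$, possibly disconnected, with a
cellular diagram $D_V$. We call $V$ {\bf alternating}, {\bf reduced}, or
{\bf locally prime} if $D_V$ has that property on each component of $\Sigma_V$.
A {\bf classical flype} of $V$ is a flype supported in a disk that contains no
virtual crossings.

We use the following known results. Recall that \emph{stable equivalence} of
links in thickened surfaces is generated by isotopy, orientation-preserving
homeomorphisms of the surfaces, and adding or removing handles away from a
diagram. A link is \emph{nonstabilized} if no handle can be removed, even after
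an isotopy.

\begin{fact}\label{F:virtual}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If an orientation-preserving homeomorphism takes $(\Sigma_V,D_V)$ to
$(\Sigma_{V'},D_{V'})$, so that $V$ and $V'$ have the same Gauss diagram, then
$V$ and $V'$ are related by isotopy and non-classical Reidemeister moves
\cite{kauffv,gpv}; see also \cite{primes}.
\item Diagrams $V$ and $V'$ represent the same virtual link if and only if
$D_V$ and $D_{V'}$ represent stably equivalent links \cite{kk,cks}.
\item Stably equivalent, nonstabilized links are related by an
orientation-preserving homeomorphism of thickened surfaces that takes top
boundary to top boundary \cite[Theorem 1]{kup}.
\item A link with a cellular alternating diagram is nonstabilized
\cite[Corollary 3.6]{bk2}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{T:virtual}
Any two reduced alternating diagrams of a virtual link are related by
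non-classical Reidemeister moves and classical flypes.
\end{theorem}

\begin{proof}
Let $V$ and $V'$ be the diagrams. Parts (b)--(d) of Fact~\ref{F:virtual} give a
homeomorphism $\Sigma_V\times I\to\Sigma_{V'}\times I$ that carries one link to
the other. On a component of positive genus it is isotopic to a product map
\cite[Lemma 3.5]{wald}. On a component of genus zero it extends to an
orientation-preserving homeomorphism of $S^3$, so the two links there are
isotopic. We may therefore identify the oriented surfaces so that $D_V$ and
$D_{V'}$ represent isotopic links. Applying Theorem~\ref{T:main} to each
component gives a sequence of flypes
\[D_V=D_0\to D_1\to\cdots\to D_r=D_{V'}.\]

The flype $D_{j-1}\to D_j$ is supported in a disk $U$. Embed $U$ in $S^2$,
along with disjoint small disks about the crossings outside $U$, preserving
orientations. Join the loose ends as in $D_{j-1}$ by generic curves outside
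these disks, and mark all new intersections as virtual. This gives a virtual
diagram $V_j$ with associated diagram $D_{j-1}$. The classical flype in $U$
takes $V_j$ to a virtual diagram $V_j'$ with associated diagram $D_j$. By
Fact~\ref{F:virtual}(a), non-classical moves take $V$ to $V_1$, each $V_j'$ to
$V_{j+1}$, and $V_r'$ to $V'$.
\end{proof}

The locally prime case is \cite[Theorem 4.11]{virtual}. Neither kind of move
changes the number of classical crossings or the writhe, so we also obtain:

\begin{cor}
Any two reduced alternating diagrams of a virtual link have equally many
classical crossings and, once the link is oriented, equal writhes.
\end{cor}

\begin{thebibliography}{99}

\bibitem{bk1} H.~U.~Boden, H.~Karimi, \emph{The Jones--Krushkal polynomial and
minimal diagrams of surface links}, Ann. Inst. Fourier 72 (2022).

\bibitem{bk2} H.~U.~Boden, H.~Karimi, \emph{A characterization of alternating
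links in thickened surfaces}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023).
Corollary 3.6 is Corollary 9 in arXiv:2010.14030.

\bibitem{bks} H.~U.~Boden, H.~Karimi, A.~S.~Sikora, \emph{Adequate links in
thickened surfaces and the generalized Tait conjectures}, arXiv:2008.09895.

\bibitem{cks} J.~S.~Carter, S.~Kamada, M.~Saito, \emph{Stable equivalence of
knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications 11
(2002), 311--322.

\bibitem{epstein} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and
isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{gpv} M.~Goussarov, M.~Polyak, O.~Viro, \emph{Finite-type invariants of
classical and virtual knots}, Topology 39 (2000), 1045--1068.

\bibitem{greene} J.~E.~Greene, \emph{Alternating links and definite surfaces},
Duke Math. J. 166 (2017), 2133--2151.

\bibitem{hatcher} A.~Hatcher, \emph{Notes on basic $3$-manifold topology},
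Cornell University.

\bibitem{hempel} J.~Hempel, \emph{Residual finiteness of surface groups}, Proc.
Amer. Math. Soc. 32 (1972), 323.

\bibitem{howie} J.~Howie, \emph{A characterisation of alternating knot
exteriors}, Geom. Topol. 21 (2017), 2353--2371.

\bibitem{kk} N.~Kamada, S.~Kamada, \emph{Abstract link diagrams and virtual
knots}, J. Knot Theory Ramifications 9 (2000), 93--106.

\bibitem{kauff} L.~H.~Kauffman, \emph{State models and the Jones polynomial},
Topology 26 (1987), 395--407.

\bibitem{kauffv} L.~H.~Kauffman, \emph{Virtual knot theory}, European J.
Combin. 20 (1999), 663--690.

\bibitem{flyping} T.~Kindred, \emph{A geometric proof of the flyping theorem},
arXiv:2008.06490.

\bibitem{primes} T.~Kindred, \emph{Primeness of alternating virtual links},
arXiv:2210.03225.

\bibitem{virtual} T.~Kindred, \emph{The virtual flyping theorem},
arXiv:2210.03720.

\bibitem{kup} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom.
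Topol. 3 (2003), 587--591.

\bibitem{men} W.~Menasco, \emph{Closed incompressible surfaces in alternating
knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{mt} W.~Menasco, M.~Thistlethwaite, \emph{The classification of
alternating links}, Ann. of Math. 138 (1993), 113--171.

\bibitem{mur} K.~Murasugi, \emph{Jones polynomials and classical conjectures in
knot theory}, Topology 26 (1987), 187--194.

\bibitem{mur2} K.~Murasugi, \emph{Jones polynomials and classical conjectures
in knot theory II}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 317--318.

\bibitem{tait} P.~G.~Tait, \emph{On knots I, II, III}, Scientific Papers,
Vol.~I, Cambridge University Press, 1898, 273--347.

\bibitem{this} M.~Thistlethwaite, \emph{A spanning tree expansion of the Jones
polynomial}, Topology 26 (1987), 297--309.

\bibitem{this2} M.~Thistlethwaite, \emph{Kauffman's polynomial and alternating
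links}, Topology 27 (1988), 311--318.

\bibitem{wald} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are
sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
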